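# Conservation laws of nonreciprocal classical magnets on a ring: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real-analytic conserved quantities, local or not, of a long ring of classical Heisenberg spins with arbitrary translation-invariant, finite-range, nonreciprocal exchange. There are two possibilities. If the ring has even length and the exchange is antisymmetric at odd distances and symmetric at even distances, every such quantity depends functionally on the staggered magnetization and the pseudo-energy. In all other cases every such quantity is constant, and no Poisson bracket on the space of spin configurations generates the dynamics from a smooth Hamiltonian. For nearest-neighbour couplings of unequal magnitude this holds on every ring of at least 26 spins. The proof uses an exact solution that reverses the magnetization.

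## 1 Introduction

When the torque of one spin on another is not balanced by a reaction, there is no evident reason for energy or magnetization to be conserved. Nonreciprocal systems [1] can nevertheless have hidden conservation laws, which then govern their stationary states and hydrodynamics.

Das, Rao and Ramaswamy [2] proposed precession with unequal left and right exchange as a model of a driven magnet. Bhatt, Das, Mukerjee and Ramaswamy [3] showed that the chain $\dot{\mathbf S}_n=\mathbf S_n\times(\mathbf S_{n+1}+\alpha\mathbf S_{n-1})$ is Hamiltonian in the variables $\alpha^{-n}\mathbf S_n$, and conserves the corresponding magnetization and energy. On a ring their construction requires $\alpha=\pm1$. For further-neighbour couplings they tested functions linear and bilinear in the spins, and found that these are in general not conserved. This leaves open conserved quantities of higher degree, nonlocal or nonpolynomial ones, and Hamiltonian descriptions with other brackets.

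Related work does not settle these questions. Reference [4] proves that a nonreciprocal drive fails to preserve the standard symplectic form. Reference [5] obtains a Hamiltonian description by adding auxiliary spins. Shiraishi's method for quantum chains [6] concerns local charges.

We use Ziglin's monodromy method [7], which can also exclude real-analytic integrals [8], together with second-order variational equations [9, 10]. Such methods have been applied to Hamiltonian oscillator lattices [11, 12]. To treat every choice of couplings, we combine them with a theorem on roots of unity on curves [13].

For sufficiently long nonreciprocal rings we prove the following. (i) Outside one explicit family, there is no nonconstant real-analytic conserved quantity. (ii) Outside that family, there is no smooth Hamiltonian for any bracket. (iii) Within it, the four conservation laws of the kind found in [3] are complete. (iv) For nearest neighbours with $\alpha\ne\pm1$, statements (i) and (ii) hold for all lengths $L\ge26$.

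Section 2 states the theorem and expands a conserved quantity about an exact spiral solution. Section 3 studies spin waves about the spiral, and section 4 completes the proof. The appendices contain the arithmetic lemmas and the explicit nearest-neighbour bound.

## 2 Nonreciprocal spin dynamics

### 2.1 Models and classification

We consider unit spins on a ring of $L$ sites, with

$$\dot{\mathbf S}_n=\mathbf S_n\times\sum_{0<|r|\le R}J_r\,\mathbf S_{n+r}.\tag{1}$$

The $J_r$ are real and independent of $L$, and $J_r\ne J_{-r}$ for some $r$. We assume that the $r$ with $J_r\neq0$ have greatest common divisor 1. Otherwise a relabelling of sites gives one or more independent rings of this kind. Reflecting the lattice if necessary, we take $J_R\ne0$.

Call the ring *antisymmetric* if $J_{-r}=-J_r$ for all $r$. Call it *staggered* if $L$ is even and $J_{-r}=(-1)^rJ_r$ for all $r$. It can be both. As in [3], a staggered ring conserves

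$$\mathbf N=\sum_n(-1)^n\mathbf S_n,\qquad \mathcal E=-\frac12\sum_{n,r}(-1)^nJ_r\,\mathbf S_n\cdot\mathbf S_{n+r},\tag{2}$$

and $\mathcal E$ generates (1) through the bracket $\{S_n^a,S_m^b\}=(-1)^n\delta_{nm}\epsilon_{abc}S_n^c$.

By a conserved quantity we mean any function on $(S^2)^L$ that is constant along trajectories.

**Theorem.** *There is an $L_0$, depending only on the couplings, such that the following holds for $L\ge L_0$.*

*(a) If the ring is not staggered, there is a nonstationary trajectory on which all derivatives of every $C^\infty$ conserved quantity vanish. In particular, every real-analytic conserved quantity is constant.*

*(b) If the ring is staggered, every real-analytic conserved quantity $F$ satisfies*
$$dF\wedge dN^x\wedge dN^y\wedge dN^z\wedge d\mathcal E=0.$$
*If $F$ is a polynomial in the spins, it is a polynomial in $\mathbf N$ and $\mathcal E$.*

*For nearest-neighbour couplings $J_1=1$, $J_{-1}=\alpha\neq\pm1$, one can take $L_0=26$.*

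**Corollary.** *For $L\ge L_0$, equation (1) is generated by a $C^\infty$ Hamiltonian and a Poisson bracket on $(S^2)^L$ if and only if the ring is staggered.*

Indeed, a Hamiltonian is conserved. In case (a) its differential would vanish on a moving trajectory, which is impossible. This argument does not even need the Jacobi identity.

Some restriction on $L$ is necessary in the theorem. The nearest-neighbour ring with $L=3$ conserves $\mathbf S_2\cdot(\mathbf S_1-\mathbf S_3)$ for every $\alpha$.

### 2.2 A spiral that reverses the magnetization

Write $\mathbf S_n=(\operatorname{sech}y_n\cos\phi_n,\operatorname{sech}y_n\sin\phi_n,\tanh y_n)$. Then (1) becomes

$$\dot y_n=\sum_rJ_r\frac{\cosh y_n\,\sin(\phi_{n+r}-\phi_n)}{\cosh y_{n+r}},\qquad
\dot\phi_n=\sum_rJ_r\frac{\sinh y_n\cos(\phi_{n+r}-\phi_n)-\sinh y_{n+r}}{\cosh y_{n+r}}.\tag{3}$$

Let $\hat J(p)=\sum_rJ_re^{ipr}=A(p)+iB(p)$, with $A$ even and $B$ odd. Nonreciprocity means $B\not\equiv0$. Momenta belong to $\Lambda=(2\pi/L)\mathbb Z$ modulo $2\pi$.

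Put $z=\tanh y$ and $\rho=\operatorname{sech}y$. For $q\in\Lambda$ with $B(q)\ne0$, equations (3) have the solution

$$\Gamma:\qquad y_n=y=B(q)t,\qquad\phi_n=qn-\omega\ln\rho,\qquad\omega=\frac{A(q)-A(0)}{B(q)}.\tag{4}$$

It joins the two ferromagnetic states $\pm\hat{\mathbf z}$. Near $\Gamma$ we use the coordinates

$$y_n=y+\sum_{k\ne0}\eta_ke^{ikn},\qquad\phi_n=qn-\omega\ln\rho+\sum_k\psi_ke^{ikn}.$$

For $k\neq0$ we call $\xi_k=(\eta_k,\psi_k)$ *mode $k$*. The symbol $\xi$ denotes all modes together with $\psi_0$. In Taylor expansions these are independent complex variables.

The vector field (3), divided by $B(q)$, has the form $D+C+\cdots$. Here $C$ is a quadratic vector field in $\xi$, the omitted terms raise the degree in $\xi$ by at least two, and

$$D=(1-z^2)\partial_z+\sum_{k\ne0}(M_k\xi_k)\cdot\partial_{\xi_k},\qquad
M_k=\begin{pmatrix}-zs_k&c_k\\-c_k-(1-z^2)d_k&-zs_k\end{pmatrix}.\tag{5}$$

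The coefficients are

$$\begin{aligned}
c_k&=B(q)^{-1}\sum_rJ_r\cos qr\,(e^{ikr}-1),\\
s_k&=B(q)^{-1}\sum_rJ_r\sin qr\,(e^{ikr}-1),\\
d_k&=B(q)^{-1}\sum_rJ_r(1-\cos qr)\,e^{ikr}.
\end{aligned}\tag{6}$$

Assign *weights* $1,-1,0$ to $z,\eta,\psi$, and opposite weights to the corresponding derivatives. We have
$$\rho\cosh(y+\eta)=\cosh\eta+z\sinh\eta,\qquad\rho\sinh(y+\eta)=z\cosh\eta+\sinh\eta.$$
It follows from (3) that $C$ is polynomial in $z$, and that every term of $D$ and $C$ has weight at most 1.

### 2.3 Expansion of a conserved quantity

Rotations commute with (1), and the reflection $S_n^z\to-S_n^z$ of all spins reverses time. Both map conserved quantities to conserved quantities.

Call a smooth complex conserved quantity *pure* if it is even or odd under this reflection and is multiplied by $e^{ij\chi}$, with $j\in\mathbb Z$, under rotation through $\chi$ about $\hat{\mathbf z}$. For antisymmetric rings, where $\omega=0$, we impose the rotation condition only for $\chi=\pi$ and take $j\in\{0,1\}$.

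Fourier series in $\chi$ converge with all derivatives, and their terms inherit analyticity or polynomiality. It therefore suffices to prove the theorem for pure $F$. The value of $F$ on $\Gamma$ equals its value at the states $\pm\hat{\mathbf z}$. It is zero unless $F$ is even and $j=0$, in which case we subtract it.

Suppose that $F$ does not vanish to infinite order on $\Gamma$. Write

$$F=\rho^\kappa(P+Q+\cdots),\qquad\kappa=j(1-i\omega),$$

where $P\ne0$ and $Q$ are homogeneous in $\xi$ of degrees $m\ge1$ and $m+1$. Conservation gives

$$(D-\kappa z)P=0,\qquad(D-\kappa z)Q+CP=0.\tag{7}$$

**Lemma 1.** *The coefficients of $P$ and $Q$ are rational functions of $z$.*

*Proof.* The variables $w_n=e^{-y_n+i\phi_n}$ are smooth coordinates at the state $+\hat{\mathbf z}$. Undo the rotation through $-\omega\ln\rho$. Then $\rho^jP$ and $\rho^jQ$ are seen to extend smoothly in $u=e^{-y}$ across $u=0$, with parity $(-1)^j$.

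By (7) their coefficients solve a system $u\,df/du=\mathcal M(u)f$ with $\mathcal M$ analytic. Formal power-series solutions of such a system converge [14], and Gronwall's inequality excludes nonzero solutions that vanish to infinite order. The coefficients are thus analytic in $u$. Since $\rho$ is odd in $u$, those of $P$ and $Q$ are meromorphic in $z$ at $z=1$. By reflection the same holds at $z=-1$.

The system (7) has no other finite singular point, so this solution is single-valued. The weight bound makes the system Fuchsian at infinity in the variables $(z\eta,\psi)$. The solution therefore grows at most as a power, and is rational. ∎

## 3 Spin waves about the spiral

### 3.1 Exponents and monodromy

The spin-wave equation $(1-z^2)\,d\xi_k/dz=M_k\xi_k$ has regular singular points at $z=\pm1,\infty$. Near $z=\pm1$ its exponents, defined by $\xi_k\sim\rho^\lambda$, are

$$\lambda_k^\pm=s_k\pm ic_k=\pm i\,\frac{\hat J(k\mp q)-\hat J(\mp q)}{B(q)},\qquad
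\operatorname{Re}\lambda_k^\pm=\frac{B(q\mp k)}{B(q)}-1.\tag{8}$$

The monodromy around either point has eigenvalues $e^{i\pi\lambda_k^\pm}$. At infinity, $(z\eta_k,\psi_k)\sim z^\mu$, where $\mu$ is an eigenvalue of $\begin{pmatrix}s_k+1&-c_k\\-d_k&s_k\end{pmatrix}$:

$$\mu_k^\pm=s_k+\tfrac12\pm\theta_k,\qquad\theta_k^2=\tfrac14+c_kd_k.\tag{9}$$

Let $\mathcal G$ be the Zariski closure of the monodromy group of all modes together, at a generic base point $z_0$. Suppose a $\mathbb C(z)$-space of polynomials is stable under $D$, or a space of vector fields is stable under $[D,\cdot]$. It is then preserved by parallel transport, so its fibre at $z_0$ is $\mathcal G$-invariant.

In particular, $P(z_0,\cdot)$ spans an invariant line. It is therefore fixed by every subgroup of $\mathcal G$ isomorphic to $SL_2(\mathbb C)$.

### 3.2 Choice of the spiral

Fix a compact interval $I$ of positive length on which

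- $B(q)\ne0$ and $\cos qR<0$;
- $\sin2qr\ne0$ for $1\le r\le R$;
- $A(q)\notin\{0,A(0)\}$, unless the ring is antisymmetric.

We choose $q\in I\cap\Lambda$ outside a finite set that depends only on the couplings. This is possible for all large $L$. The excluded set contains the $q$ for which two of $0,\pm q,\pm2q$ agree modulo $\pi$. It is enlarged in Lemma 2 and in section 4.3.

The quantities (6), (8) and (9) are bounded uniformly for $q\in I$ and real $k$. Hence only boundedly many integers can occur in the conditions of Lemmas 2–4. *Almost all* momenta will mean all except a number bounded in terms of the couplings alone.

As a function of $X=e^{ip}$, the quantity $\theta_p^2$ is a real Laurent polynomial. It equals $1/4$ at $X=1$, and its leading coefficient $J_R^2\cos qR\,(1-\cos qR)/B(q)^2$ is negative. It therefore has a zero of odd order, so

$$\theta_p^2\ \text{is not the square of a rational function of }e^{ip}.\tag{10}$$

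### 3.3 Reducible and independent modes

Call a line in $\mathbb C(z)^2$ *stable for mode $k$* if it is preserved by $v\mapsto(1-z^2)\partial_zv-M_kv$ and by the reflection $(v_1(z),v_2(z))\mapsto(-v_1(-z),v_2(-z))$.

**Lemma 2.** *For $q$ outside a finite set, a stable line can exist only in two cases.*

1. *$k=\pi$, and $J_{-r}=-J_r$ for all odd $r$.*
2. *$k=\pm q$, or the ring is staggered and $k=\pi\mp q$. The line is then the kernel of $\ell_k=\psi_k\pm iz\eta_k$.*

The proof is in Appendix A. In the second case $c_k+d_k=\pm i$, and (5) gives

$$D\ell_k=-\lambda_k^\mp z\,\ell_k.\tag{11}$$

Some modes are related by symmetry. With $\sigma_p=s_p+1$, equation (6) gives

$$\begin{aligned}
(c,d,\sigma)_{-p}&=(-c,-d,\sigma)_p&&\text{on antisymmetric rings},\\
(c,d,\sigma)_{\pi-p}&=(c,d,-\sigma)_p&&\text{on staggered rings}.
\end{aligned}\tag{12}$$

The *class* $[p]$ is the orbit of $p$ under whichever of these maps apply. On an antisymmetric ring, $\check\xi_p=(\eta_{-p},-\psi_{-p})$ obeys the same equation as $\xi_p$. On a staggered ring, $\xi_{\pi-p}$ does so after multiplication by a power of $\rho$. We use these correspondences to identify the modes within a class.

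Call $p$ *free* if $\mathcal G$ contains a copy of $SL_2(\mathbb C)$ that acts in the standard way on each mode of $[p]$ and trivially on all other variables.

**Lemma 3.** *Almost all momenta are free.*

This is also proved in Appendix A.

### 3.4 Three-wave coupling

Let $H_{ab}$ be the space of vector fields, with coefficients in $\mathbb C(z)$, that are bilinear in $\xi_a,\xi_b$ and point along mode $a+b$. If $a+b=0$, they point along $\psi_0$. Translation invariance gives $C=\sum C_{ab}$ with $C_{ab}\in H_{ab}$.

At most one $p_*\in\{0,\pi\}$ satisfies $J_{-r}=-e^{ip_*r}J_r$ for all $r$, because some coupling at odd distance is nonzero. If it exists, call the momenta $p_*\pm2q$ *special*. On a staggered ring, call $\pi$ special as well.

**Lemma 4.** *Let $k_1\ne k_2$, with $k_1$, $k_2$ and $k=k_1+k_2$ nonzero. Suppose that, for every choice of superscripts,*

$$\lambda_k-\lambda_{k_1}-\lambda_{k_2}\notin\mathbb Z,\qquad\mu_k-\mu_{k_1}-\mu_{k_2}\notin\mathbb Z.\tag{13}$$

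*Then no $Y\in H_{k_1k_2}$ satisfies $C_{k_1k_2}+[D,Y]=0$. If $k\neq0$ is not special, (13) holds for almost all $k_1$.*

*Proof.* Suppose $Y$ exists. The first condition in (13) excludes poles at $z=\pm1$, so $Y$ is polynomial in $z$. The same condition makes $Y|_{z=1}$ the unique substitution $\xi_k\to\xi_k+Y$ that removes $C_{k_1k_2}$ from the equations at $z=1$.

In that limit (3) is linear in the $w_n$:
$$\dot w_n=i\sum_rJ_r(w_{n+r}-w_n).$$
The ratio of the Fourier components of $w$ at $q+k$ and $q$ therefore evolves linearly. With $\zeta=\eta-i\psi$, this ratio is
$$-\zeta_k+\tfrac12\sum_{a\ne0,k}\zeta_a\zeta_{k-a}+O(\xi^3).$$
The conjugate equation gives the same expression with $\zeta=\eta+i\psi$. Hence the $\eta_k$ component of $Y|_{z=1}$ is
$$\psi_{k_1}\psi_{k_2}-\eta_{k_1}\eta_{k_2}.$$

Thus $\psi_{k_1}\psi_{k_2}\partial_{\eta_k}$ occurs in $Y$ with a nonzero polynomial coefficient, and the highest weight $h$ in $Y$ is at least 1. Since $C$ has weight at most 1, the weight-$(h+1)$ part of $[D,Y]$ vanishes. In the variables $(z\eta,\psi)$, this requires $h+\mu_{k_1}+\mu_{k_2}-\mu_k=0$ for some superscripts. That contradicts (13).

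For the last assertion, regard all quantities as functions of $k_1$ at fixed $k$. By (8), $\lambda_{k_1}^\pm+\lambda_{k_2}^\pm$ is constant only if $J_{-r}=-e^{i(k\mp2q)r}J_r$ for all $r$. Similarly, $\lambda_{k_1}^\pm+\lambda_{k_2}^\mp$ or $s_{k_1}+s_{k_2}$ is constant only if $J_{-r}=e^{ikr}J_r$ for all $r$. Since the couplings are real and their distances have greatest common divisor 1, either identity makes $k$ special. So the first condition in (13) holds for almost all $k_1$.

A failure of the second condition reads $\pm\theta_{k_1}\pm\theta_{k_2}=f$, where $f$ is one of boundedly many nonconstant Laurent polynomials in $e^{ik_1}$. It implies
$$(f^2+\theta_{k_1}^2-\theta_{k_2}^2)^2=4f^2\theta_{k_1}^2.$$
This equation has bounded degree, and by (10) it is not an identity. ∎

## 4 Conserved quantities

We now determine the variables on which the leading term $P$ can depend.

### 4.1 Vector fields that annihilate the leading term

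Let $\mathcal H\subset\bigoplus H_{ab}$ consist of the fields with the following properties.

- If the ring is antisymmetric, they commute with the mirror map $\xi_p\leftrightarrow\check\xi_p$, $\psi_0\to-\psi_0$.
- If the ring is staggered, their terms not involving the momenta $0,\pi$ form a Hamiltonian field for $\Omega=\sum_{p\ne0,\pi}d\eta_p\wedge d\psi_{\pi-p}$.

By (12), $D$ commutes with the mirror map in the first case and preserves $\rho^2\Omega$ in the second. Hence $\mathcal H$ is stable under $[D,\cdot]$.

We may assume $C\in\mathcal H$. The mirror map is the symmetry $(y_n,\phi_n)\to(y_{-n},-\phi_{-n})$ of (3). On a staggered ring, the Fourier component $(S^z)_p$ is canonically conjugate to $\psi_{\pi-p}$, up to a common constant. In the variables

$$\tilde\eta_p=\rho^{-2}(S^z)_p=\eta_p-z\sum_{a\ne0,p}\eta_a\eta_{p-a}+O(\xi^3),$$

the relevant quadratic terms are therefore generated by the cubic part of $\mathcal E$. This change of variables respects the mirror map. It replaces $C$ by $C+[D,Y_*]$ and $Q$ by $Q-Y_*P$ for a polynomial field $Y_*$, so it affects neither (7) nor Lemma 4.

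Define $\mathcal A=\{Y\in\mathcal H:YP=0\}$. By (7) it is stable under $[D,\cdot]$.

**Lemma 5.** *Suppose the hypotheses of Lemma 4 hold, $k_1$ is free, and $k_2,k\notin[k_1]$. Then some element of $\mathcal A$ has a nonzero component in $H_{k_1k_2}$.*

*Proof.* Let $\varepsilon$ reverse the sign of the modes in $[k_1]$. It belongs to an $SL_2$ subgroup of $\mathcal G$, so it fixes $P$. It also commutes with $D$. Denote parts odd under $\varepsilon$ by the superscript "odd".

By (7), both $\mathcal HP$ and $\mathcal HP+\mathbb C(z)Q$ are stable under $D$. Their quotient has dimension at most one, so $SL_2$ acts trivially on it. Hence $Q^{\rm odd}=Y_0P$ for some $Y_0\in\mathcal H$. The odd part of the second equation in (7) now reads
$$(C^{\rm odd}+[D,Y_0])P=0.$$
The component of this field in $H_{k_1k_2}$ is $C_{k_1k_2}+[D,(Y_0)_{k_1k_2}]$, which is nonzero by Lemma 4. ∎

### 4.2 Elimination of almost all modes

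**Lemma 6.** *For large $L$, the polynomial $P$ is independent of almost all modes.*

*Proof.* If the ring is neither antisymmetric nor staggered, every class is a single mode. The claim then follows from Lemma 3, since $SL_2$ has a dense orbit in $\mathbb C^2$.

In the other cases, call a pair $(k_1,k_2)$ with sum $k$ *good* if

- $k_1,k_2,k$ are free, lie in different classes, and none satisfies $4p=0$;
- condition (13) holds;
- no nonempty subsum of $\sigma_{k_1}+\sigma_{k_2}-\sigma_k$ lies in $\frac18\mathbb Z$.

For almost all $k$, almost all $k_1$ give a good pair. This follows from Lemmas 3 and 4, because $\sigma_p$ and, for nonspecial $k\neq0$, $\sigma_p+\sigma_{k-p}$ are nonconstant in $p$.

Fix a good pair. A summand $H_{ab}$ is odd under the sign changes of all three classes exactly when $a,b,a+b$ lie one in each class. It is then an irreducible eight-dimensional representation of $\mathcal G$. Its monodromy at $z=1$ has determinant
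$$\exp[8\pi i(\sigma_{a+b}-\sigma_a-\sigma_b)].$$
By (12), the combination in parentheses is $\pm\sigma_k\pm\sigma_{k_1}\pm\sigma_{k_2}$. For a good pair, the determinant agrees with that of $H_{k_1k_2}$ only if all three signs agree.

Momentum conservation then leaves just these summands:

- $H_{k_1k_2}$ itself;
- on a staggered ring, $H_{k_2k_3}$ and $H_{k_1k_3}$, where $k_3=\pi-k$;
- on an antisymmetric ring, the mirror images of those already listed.

They share no composition factor with the remaining summands. Thus $\mathcal A$ contains its own projection onto them, which is nonzero by Lemma 5.

*Antisymmetric rings that are not staggered.* At $z_0$, the space $\mathcal A$ contains
$$T(\xi_{k_1},\xi_{k_2})\cdot\partial_{\xi_k}+T(\check\xi_{k_1},\check\xi_{k_2})\cdot\partial_{\check\xi_k}$$
for some bilinear $T\ne0$. By irreducibility it contains this field for every $T$. Therefore
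$$\xi_{k_1}\otimes\xi_{k_2}\otimes\partial_{\xi_k}P+\check\xi_{k_1}\otimes\check\xi_{k_2}\otimes\partial_{\check\xi_k}P=0.$$
At a generic point $\xi_{k_1}$ and $\check\xi_{k_1}$ are linearly independent, so $\partial_{\xi_k}P=0$.

*Staggered rings.* In the same way, $\mathcal A$ contains the Hamiltonian field of every component of

$$\xi_{k_1}\otimes\xi_{k_2}\otimes\xi_{k_3}-\check\xi_{k_1}\otimes\check\xi_{k_2}\otimes\check\xi_{k_3},\tag{14}$$

where the second term is present only if the ring is also antisymmetric. Consequently the Hamiltonian field $Z$ of $P$, taken with $z,\psi_0,\xi_\pi$ as parameters, annihilates (14).

At a generic point, expand the $i$th tensor factor in the basis $\xi_{k_i},\check\xi_{k_i}$. The coefficients with exactly one checked factor show that $Z\xi_{k_i}=f(k_i)\xi_{k_i}$ for scalars $f(k_i)$. The coefficient with no checked factor gives

$$f(k_1)+f(k_2)+f(k_3)=0.\tag{15}$$

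There is thus a set $G$ of almost all momenta such that, for each $k_3\in G$, equation (15) holds with $k_1,k_2\in G$ for almost all $k_1$. Put $\|f\|=\max_G|f|$. Summing over $k_1$ gives
$$2\sum_Gf+Lf(k_3)=O(\|f\|),$$
with a constant depending only on the couplings. Summing this over $k_3$ gives $\sum_Gf=O(\|f\|)$, and hence $L\|f\|=O(\|f\|)$. For large $L$ we conclude that $f=0$. This says that $P$ is independent of $\xi_{\pi-k_3}$ for every $k_3\in G$. ∎

### 4.3 The remaining modes

For each $k\ne0$, let
$$\mathcal K_k=\{v\in\mathbb C(z)^2:\ v\cdot\partial_{\xi_k}P=0\}.$$
If this space is a line, then it is a stable line, by (7) and the parity of $F$.

Suppose $k$ is not special. Choose $k_1$ so that Lemma 5 applies and $P$ is independent of modes $k_1$ and $k_2$. For the field $Y$ of that lemma, the terms of $YP=0$ bilinear in these two modes give $Y_{k_1k_2}P=0$. Hence $\mathcal K_k\ne0$.

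By Lemma 2, $P$ can therefore involve only

$$\psi_0,\qquad\xi_\pi,\qquad\xi_{p_*\pm2q},\qquad\ell_{\pm q},\qquad\text{and, on staggered rings, }\ell_{\pi\pm q}.$$

Expand $P(z_0,\cdot)$ in eigencoordinates of the semisimple part of the monodromy at $z=1$. By (7), the exponents in each monomial satisfy $\kappa+\sum\lambda\in2\mathbb Z$. Taking real parts and using (8) and (11), we obtain

$$n_3B(3q+p_*)+n_2B(2q)+n_1B(q+\pi)+n_0B(q)=0\tag{16}$$

with integers $n_i$. Here $n_2$ is the total degree of the monomial in $\ell_{\pm q}$. Each of the modes $p_*\pm2q$ has one eigencoordinate that contributes $B(3q+p_*)$, and $n_3$ is the total degree in these two coordinates.

After clearing denominators, (16) is an equation of degree at most $6R$ for $e^{iq}$ over the field $\mathbb Q(i,\{J_r\})$. The algebraic numbers in this finitely generated field form a number field. So only finitely many roots of unity have degree at most $6R$ over it, and we exclude the corresponding $q$. Then (16) must be an identity in $q$, whatever the integers $n_i$. Its highest frequencies give first $n_3=0$ and then $n_2=0$.

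From $n_3=0$ we get $\mathcal K_{p_*\pm2q}\ne0$. By Lemma 2, $P$ is independent of these modes. From $n_2=0$, it is independent of modes $\pm q$.

Finally, $P$ is independent of $\psi_0$. This is immediate unless the ring is antisymmetric, since $F$ then depends on $\psi_0$ only through $e^{ij\psi_0}$.

In the antisymmetric case, let $X_x,X_y,X_z$ generate global spin rotations. On $\Gamma$, the fields $X_x$ and $X_y$ point along modes $\pm q$. They preserve purity, and by what we have just proved they do not lower the order of vanishing of a pure conserved quantity on $\Gamma$. Neither, then, does their commutator $\pm X_z=\pm\partial_{\psi_0}$. Hence $\partial_{\psi_0}P=0$.

### 4.4 Rings that are not staggered

Now $P$ involves only $\xi_\pi$. Since $m\ge1$, the nonzero space $\mathcal K_\pi$ is a line. By Lemma 2 the couplings at odd distances are antisymmetric.

Split $B=B_{\rm o}+B_{\rm e}$ into odd and even frequencies. Then $B_{\rm o}\not\equiv0$, because some coupling at odd distance is nonzero. Also $B_{\rm e}\not\equiv0$, because the ring is not staggered. The identity (16) has $n_1=m$ and becomes
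$$(n_0-m)B_{\rm o}+(n_0+m)B_{\rm e}\equiv0.$$
It forces $m=0$, a contradiction. Thus $F$ vanishes to infinite order on $\Gamma$, which proves (a).

### 4.5 Staggered rings

The quantities $N^\pm=N^x\pm iN^y$, $N^z$ and $\mathcal E$ vanish on $\Gamma$. Their linear terms are, respectively,

$$\pm iL\rho^{1\mp i\omega}\ell_{\pi\mp q},\qquad L\rho^2\eta_\pi,\qquad-L\rho^2\big[B(q)\psi_\pi+\text{const}\cdot z\eta_\pi\big].\tag{17}$$

These form a basis for the four variables on which $P$ can still depend. So $\rho^\kappa P$ is a homogeneous polynomial $\Phi$ of degree $m$ in the forms (17). Its coefficients are constants, because $D$ annihilates both $\rho^\kappa P$ and those forms.

The conserved quantity $F-\Phi(\mathbf N,\mathcal E)$ vanishes on $\Gamma$ to higher order than $F$. It is again pure. Indeed, rationality of $P$ forces each monomial of $\Phi$ to have rotation index $j$ when $\omega\ne0$, and index congruent to $j$ modulo 2 when $\omega=0$. Its reflection parity is that of $P$.

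Repeating the subtraction shows that $dF\wedge dN^x\wedge dN^y\wedge dN^z\wedge d\mathcal E$ vanishes to infinite order on $\Gamma$. For analytic $F$ it vanishes everywhere.

Suppose now that $F$ is a polynomial of degree at most $\delta$ in the spins. Give $\rho$ weight 1 and the phase $\rho^{-i\omega}$ weight 0. Each spin component then has weight at most 1, so $\rho^\kappa P$ has weight at most $\delta$. The forms (17) have weights $1,1,1,2$, and their highest-weight parts are linearly independent.

Hence $\Phi$ has degree at most $\delta$ when $\mathcal E$ is counted twice. It follows that $m\le\delta$, and that $F-\Phi(\mathbf N,\mathcal E)$ again has degree at most $\delta$. After at most $\delta$ subtractions the remainder is zero. This proves (b). The value $L_0=26$ is established in Appendix B. ∎

## 5 Conclusion

On long translation-invariant rings, the staggering transformation of [3] is the only way in which finite-range nonreciprocal precession can be Hamiltonian. When it applies, as for $\alpha=-1$ and even $L$, it accounts for all analytic conservation laws.

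In every other case there are none. This includes the nearest-neighbour model with $\alpha\ne\pm1$ and the antisymmetric next-nearest-neighbour model with $J_1J_2\ne0$. Since (1) preserves phase-space volume, the uniform distribution is then the only stationary state with a real-analytic density.

The theorem does not establish ergodicity, since it allows nonanalytic conserved quantities whose derivatives all vanish on $\Gamma$. We have not computed $L_0$ for general couplings. Open chains and reciprocal rings lack the solution (4) and are not covered.

## Appendix A: Proofs of Lemmas 2 and 3

We use the following theorem of Beukers and Smyth [13]. Let $f(x,x')$ be a nonzero complex Laurent polynomial whose Newton polygon has area $V$. Then $f$ has at most $22V$ zeros whose coordinates are both roots of unity, unless it has a factor $x^ax'^{\,b}-\zeta$ with $(a,b)\ne(0,0)$ and $\zeta$ a root of unity.

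Dividing out all such factors gives the form we need. Apart from a number bounded in terms of the degree, every such zero lies on a straight line, in the plane of the two arguments, along which $f$ vanishes identically.

We also need an elementary fact. Let $g(p)=\sum_rJ_rg_re^{ipr}$ with $g_r=g_{-r}\ne0$. Suppose $g(bp+p_0)\equiv g(p)$ for real $b,p_0$. Comparing frequencies gives $b=\pm1$ and $J_{br}=e^{ip_0r}J_r$. The couplings are real and nonreciprocal, and their distances have greatest common divisor 1. Therefore

$$bp+p_0=p,\qquad\text{or}\qquad bp+p_0=\pi-p\ \text{ and }\ J_{-r}=(-1)^rJ_r.\tag{A.1}$$

In the second case, if both momenta lie in $\Lambda$, then $L$ is even and the ring is staggered.

### A.1 Stable lines

Take a generator $v$ of a stable line with coprime polynomial components. Then $(1-z^2)\partial_zv-M_kv=hv$ for a polynomial $h$. Reflection symmetry makes $h$ odd, and the weight bound gives $\deg h\le1$. Thus $h=\lambda z$, and $\rho^\lambda v$ solves the spin-wave equation.

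At $z=1$ we find $\lambda=\lambda_k^\pm$. At infinity, $\lambda+n$ is one of the exponents (9), where $n$ is the degree of $(zv_1,v_2)$. Hence $n$ is bounded and

$$c_k\big[c_k+d_k\mp i(2n-1)\big]=n(n-1).\tag{A.2}$$

Replacing $n$ by $1-n$ exchanges the two signs. It is therefore enough to study, for finitely many integers $n$,

$$UW=n(n-1)B(q)^2,\tag{A.3}$$

where
$$U=\tfrac12[\hat J(k+q)+\hat J(k-q)]-A(q),\qquad W=\hat J(k)-n\hat J(q)-(1-n)\hat J(-q).$$

Apply the theorem above in the variables $(e^{iq},e^{ik})$. For $n=0,1$, apply it to $U$ and $W$ separately. After excluding finitely many $q$, every solution lies on a line $k=bq+k_0$ along which the relevant equation is an identity in $q$. By the symmetry $q\to-q$, $n\to1-n$, we may take $b\ge0$. For $b>0$, the highest frequency of $U$ is $(b+1)R$.

*The case $U\equiv0$.* Here $b=0$, and $(e^{ikr}-1)(J_r-J_{-r}e^{-ikr})=0$ for every $r$. So $e^{ikr}$ is real whenever $J_r\ne0$. Since $k\ne0$, this gives case 1 of the lemma.

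*The case $W\equiv0$ with $n=0,1$.* Here (A.1) gives the momenta in case 2.

*The case $n\ne0,1$.* We show that it cannot occur. If $b=0$, the part of (A.3) odd in $q$ gives $U\equiv0$, which contradicts (A.3). If $b>0$, let $R'\le R$ be the highest frequency of $B$. The highest frequency of $W$ must then be $2R'-(b+1)R$, which is less than $R$.

- If $b>1$, then $W$ contains the frequency $bR$, a contradiction.
- If $b<1$, the absence of frequency $R$ gives $nJ_R+(1-n)J_{-R}=0$. Thus $J_{-R}\ne0$, and the lowest frequencies likewise give $nJ_{-R}+(1-n)J_R=0$. Then $n^2=(1-n)^2$, which is impossible for an integer.
- If $b=1$, then $W$ has no constant term, so $R'<R$. Hence $J_{-R}=J_R$, and $U$ contains both frequencies $\pm2R$. Its frequencies span a wider interval than those of $B^2$, again a contradiction.

It remains to identify the line in case 2. There $c_k\ne0$, which excludes $v=(0,1)$. The degree of $(zv_1,v_2)$ is therefore 1, and by parity we may write $v=(1,az)$. The value $c_k+d_k=\pm i$ fixes the sign in (A.2). The eigenvector condition at $z=1$ then gives $a=\mp i$, so the line is $\ker\ell_k$. ∎

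### A.2 Free momenta

Discard the momenta with $4p=0$. We first show that $\mathcal G$ maps onto $PGL_2$ on mode $p$ for almost all $p$.

A proper closed subgroup of $PGL_2(\mathbb C)$ fixes a point of the projective line, preserves a pair of points, or is one of $A_4,S_4,A_5$. The two generators of the monodromy have eigenvalue ratio $e^{\pm2\pi c_p}$. For almost all $p$ we have $60ic_p\notin\mathbb Z$, so their orders exceed 5. A proper image must then fix a point.

Multiplying the local eigenvalues on the corresponding line gives $\theta_p+\frac12+\epsilon\,ic_p\in\mathbb Z$ for some $\epsilon\in\{0,\pm1\}$. By (10), this fails for almost all $p$.

Next we use the Goursat–Kolchin–Ribet argument [15]. For nonzero $p'\notin[p]$, let $\mathcal G_{p'}$ be the normal subgroup of $\mathcal G$ that acts by scalars on mode $p'$. Its projective image on mode $p$ is either trivial or all of $PGL_2$.

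If that image is trivial, the projective representation on mode $p$ factors through the one on mode $p'$. By dimension, the two differ by an automorphism of $PGL_2$, which is inner. Their eigenvalue ratios then agree:

$$ic_{p'}=\pm ic_p+n,\qquad n\in\mathbb Z\text{ bounded}.\tag{A.4}$$

For fixed $q$, apply the Beukers–Smyth bound in $(e^{ip},e^{ip'})$. It is uniform in the coefficients. So for almost all $p$, a solution of (A.4) lies on a line $p'=bp+p_0$ along which (A.4) is an identity. Since $c_p$ is nonconstant, $b$ is finite and nonzero.

The constant terms give $n=0$. For the minus sign they also give $A(q)=0$, so the ring is antisymmetric, and replacing $p'$ by $-p'$ changes the sign to plus. Now (A.1), with $g_r=\cos qr$, gives $p'\in[p]$, a contradiction.

Thus, for almost all $p$, every $\mathcal G_{p'}$ with $p'\notin[p]$ maps onto $PGL_2$ on mode $p$. Form the iterated commutator subgroup of $\mathcal G$ with all these subgroups in turn. It acts trivially outside $[p]$ and as the full $SL_2$ on mode $p$. Monodromy matrices within a class agree up to scalars, so their commutators agree. Hence $p$ is free. ∎

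## Appendix B: The nearest-neighbour ring with $L\ge26$

Let $J_1=1$ and $J_{-1}=\alpha\ne\pm1$, and put $\beta=(1+\alpha)/(1-\alpha)\ne0$. In place of the choice in section 3.2, take $q$ to be the largest momentum below $\pi/2$. Then $0<\cos q<1/4$, $\cot q<0.26$, and $\gamma=\cos q/(1+\cos q)<1/5$. Equation (6) gives

$$\begin{aligned}
c_p&=\cot q\,[\beta(\cos p-1)+i\sin p],\qquad s_p=\cos p-1+i\beta\sin p,\\
c_p+d_p&=[\beta(\cos p-\cos q)+i\sin p]/\sin q,\\
c_pd_p&=\gamma\,[\beta^2\cos p(\cos p-1)-\sin^2p+i\beta\sin p\,(2\cos p-1)].
\end{aligned}$$

*Stable lines.* For $p\ne0$ we have $c_p\ne0$. With $n=0,1$, equation (A.2) forces $p=\pm q$. For any other integer $n$, it requires
$$c_p+d_p-i(2n-1)=a\,\overline{c_p}/\cos q,\qquad a>0.$$
The real part gives $a=(\cos q-\cos p)/(1-\cos p)<1$. The imaginary part gives $(2n-1)\sin q=(1+a)\sin p$, which is impossible because $3\sin q>2$. The only stable lines are therefore $\ker\ell_{\pm q}$.

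*Free momenta.* The number $ic_p$ is nonreal for $p\ne0$. The imaginary part of (A.4) forces the plus sign and $\cos p'=\cos p$. Its real part then forces $p'=p$, since $2\cot q<1$.

Apart from (A.2), the only reducibility condition in Appendix A.2 is $c_pd_p=n(n-1)\ge0$. The formula for $c_pd_p$ allows this only at $p=\pi$. Hence every $p\notin\{0,\pm q,\pi\}$ is free. Since $F$ depends on $\psi_0$ only through $e^{ij\psi_0}$, the polynomial $P$ involves at most the modes $\pm q,\pi$.

*Mode $\pi$.* For even $L$, take the free momenta $k_1=q-2\pi/L$ and $k_2=\pi-k_1$. Then $\pi/3<k_1<\pi/2$, and
$$|\operatorname{Im}(\lambda_{k_1}+\lambda_{k_2}-\lambda_\pi)|\ge|\beta|\,(2\sin k_1-4\cot q)>0.$$
The exponents $\mu_\pi^\pm$ are real. For $p=k_1,k_2$, put $b=\operatorname{Im}s_p=\beta\sin k_1$. We have
$$\operatorname{Re}\theta_p^2+b^2\ge\tfrac14-\gamma>\gamma^2\ge\frac{(\operatorname{Im}\theta_p^2)^2}{4b^2},$$
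which implies $|\operatorname{Im}\theta_p|<|b|$. Thus $\mu_{k_1}+\mu_{k_2}-\mu_\pi$ is nonreal, and (13) holds.

As in section 4.3, Lemma 5 gives $\mathcal K_\pi\ne0$. This mode has no stable line, so $P$ is independent of it.

*Modes $\pm q$.* By (8), their exponents have real parts $-1$ and $2\cos q-1$. The number $2\cos q$ is an algebraic integer in $(0,1/2)$, and so is irrational. The condition $\kappa+\sum\lambda\in2\mathbb Z$ therefore excludes the eigencoordinates of the second kind from $P$.

Hence the fibre of $\mathcal K_{\pm q}$ contains an eigenvector of the second kind. The only stable line, $\ker\ell_{\pm q}$, has an exponent of the first kind. So $\mathcal K_{\pm q}=\mathbb C(z)^2$.

Thus $P$ depends on no component of $\xi$, contradicting $m\ge1$. This proves part (a) for all $L\ge26$. ∎
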